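\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\rn{\bR^n}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand*{\X}[1]{X^{p_{#1},q_{#1}}}
\newcommand*\dd[1]{\mathop{}\!\mathrm{d}#1}

\begin{document}

\title[Coherent states and the twisted Laplacian]{Coherent states and modulation space bounds for the twisted Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

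\begin{abstract}
We give short, elementary proofs of the two main theorems of Trapasso on spectral multipliers for the twisted Laplacian: the characterization of the boundedness of the fractional heat flow on modulation and Wiener amalgam spaces, with its time dependence, and the transference principle from the harmonic oscillator. Both follow from the fact that the heat flow maps suitable Gaussian wave packets to multiples of one another. The heat estimates then reduce to the inequalities of H\"older and Young, and transference reduces to Fubini's theorem. The argument also shows that transference holds for each exponent separately, in both directions.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the \emph{twisted Laplacian} on $\rdd$ and the \emph{Hermite operator} on $\rd$,
\[
\cL = - \sum_{j=1}^d \Big[\big(\partial_{x_j}-\tfrac{i}{2} y_j \big)^2+\big(\partial_{y_j}+\tfrac{i}{2}x_j\big)^2 \Big], \qquad \cH=-\Delta+|x|^2 .
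\]
Both are essentially self-adjoint on the Schwartz class and have spectrum $d+2\bN$, where $\bN=\{0,1,\dots\}$; see \cite{thangavelu}. Every bounded function $m$ on this set thus defines operators $m(\cL)$ and $m(\cH)$ on $L^2$. Trapasso \cite{T} studied their action on the modulation spaces $M^{p,q}$ and the Wiener amalgam spaces $W^{p,q}$. His paper has two main theorems, and we prove both in full, without using any of its results. Statement numbers in \cite{T} refer to the arXiv version.

\subsection{Transference}
The first theorem, \cite[Theorem 3.3]{T}, deduces the boundedness of $m(\cL)$ on all the spaces $M^p=M^{p,p}$ from that of $m(\cH)$ on all of them, and allows a weight on the domain. Its proof combines the continuity of metaplectic operators, kernel theorems for $M^1$ and $M^\infty$, and complex interpolation. Whether a single exponent can be transferred is asked in \cite[Remark 3.4]{T}. We obtain the following answer; the weighted statements are Theorem \ref{thm-transf} and Corollary \ref{cor-transf}.

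\begin{theorem*}
Let $1\le p\le\infty$. Then $m(\cL)$ is bounded on $M^p(\rdd)$ if and only if $m(\cH)$ is bounded on $M^p(\rd)$.
\end{theorem*}

\subsection{The heat flow}
The second theorem is \cite[Theorems 4.2 and 4.5]{T}. Here and below $X$ stands for either $M$ or $W$, with the same choice throughout a statement.

\begin{theorem*}
Let $0<\nu\le1$, $t>0$ and $1\le p_1,p_2,q_1,q_2\le\infty$. Then $e^{-t\cL^\nu}$ is bounded $\X1(\rdd)\to\X2(\rdd)$ exactly when $q_1\le q_2$. Its norm is then $O(e^{-td^\nu})$ for $t\ge1$ and $O(t^{-d/(\nu\tilde p)})$ for $t\le 1$, where $1/\tilde p=\max\{1/p_2-1/p_1,0\}$.
\end{theorem*}

The proof in \cite{T} writes the flow as a twisted convolution by means of Laguerre expansions, and then invokes the sharp continuity theorem for the Weyl product of Cordero, Toft and Wahlberg \cite{CTW}. Necessity follows \cite{HTW} and uses mapping properties of Wigner distributions and Weyl operators. The case $\nu<1$ requires, in addition, subordination and asymptotic $L^1$ bounds for Laguerre functions.

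Of these ingredients we keep only the scalar subordination formula. We show that, for a suitable Gaussian window $g$, the Gabor transform satisfies
\begin{equation}\label{eq-intro}
|V_g(e^{-t\cL^\nu}f)|\le \big(e^{-t(d+L/16)^\nu}+e^{-td^\nu}e^{-L/16}\big)\,\big(\Gamma*|V_gf|\big),
\end{equation}
where $L$ is the symbol of $\cL$ and $\Gamma$ is a fixed Gaussian. H\"older's inequality handles the first factor and Young's inequality the second. This treats both families of spaces, all indices, all $t$ and all $0<\nu\le1$ at once. Necessity follows by testing on sums of distant ground states.

\subsection{Comments and related work}
The wave packets used below are the coherent states of a particle in a magnetic field, due to Malkin and Man'ko \cite{MM}; see also \cite{dodonov,FK}. Their evolution law is a form of the classical fact that the Hermite semigroup acts by dilations in the Bargmann representation \cite{bargmann}. We claim no novelty for Lemma \ref{lem-cs}, which records these facts, but we prove it. The isometries in Section \ref{sec-transf} are instances of the known intertwiners between $\cH$ and $\cL$ \cite{degosson}. The use of subordination comes from \cite{T}, and our test functions for necessity are an explicit variant of those in \cite{HTW,T}.

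Estimating a Gabor matrix and applying Young's inequality is also a standard method. Cordero \cite{cordero} used it for the fractional Hermite semigroup, and Trapasso \cite{T2} used it to obtain $M^p\to M^p$ bounds for semigroups with quadratic generators. Cordero, Giacchi and Rodino \cite{CGR} computed the Gabor matrix of the complex Hermite semigroup, and Giacchi, Rodino and Tramontana \cite{GRT} proved modulation space bounds for the metaplectic semigroup. We know of no proof of the full heat theorem above other than the original one. What makes the present proof short is the form of \eqref{eq-intro}: the convolution kernel does not depend on time, and the factor in front of it passes explicitly through subordination.

\section{Preparation}

\subsection{Notation}
We identify $(x,y)\in\rdd$ with $z=x+iy\in\bC^d$. For $u,v\in\bC^d$ we write $uv=\sum_ju_jv_j$, so that the Euclidean scalar product is $u\cdot v=\re(\bar uv)$. We set $\lan u\ran=(1+|u|^2)^{1/2}$. The pairing $\lan f,g\ran=\int f\bar g$ is extended to $\cS'\times\cS$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $d$, $\nu$ and the indices of the spaces.

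\subsection{Tools from Gabor analysis}
Let $g\in\cS(\rn)$ with $\|g\|_{L^2}=1$. For a position $w\in\rn$ and a frequency $\zeta\in\rn$, put
\[
\pi(w,\zeta)g(z)=e^{i\zeta\cdot z}g(z-w),\qquad V_gf(w,\zeta)=\lan f,\pi(w,\zeta)g\ran .
\]
We use two textbook facts \cite[Sections 3.2 and 11.2]{gro}. First, a tempered distribution $f$ belongs to $\cS$ if and only if $V_gf$ is rapidly decreasing, and the seminorms $\sup\lan\cdot\ran^N|V_gf|$ define the topology of $\cS$. Second, Moyal's identity
\begin{equation}\label{eq-moyal}
\lan f,u\ran=(2\pi)^{-n}\int_{\bR^{2n}}V_gf\,\overline{V_gu}
\end{equation}
holds for $f,u\in L^2$, and also for $f\in\cS'$, $u\in\cS$.

For a function $F(w,\zeta)$, let $\|F\|_{p,q}$ be the $L^p$ norm in one variable, called \emph{inner}, followed by the $L^q$ norm in the other, called \emph{outer}. By definition,
\[
\|f\|_{X^{p,q}}=\|V_gf\|_{p,q},\qquad \|f\|_{M^p_s}=\|\lan\cdot\ran^sV_gf\|_{L^p},
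\]
where the inner variable is $w$ if $X=M$ and $\zeta$ if $X=W$. Other windows give equivalent norms \cite[Section 11.3]{gro}. So does the symplectic Gabor transform of \cite{T}, which differs from $V_g$ by a constant factor and a linear change of $\zeta$ alone. As in \cite{T}, an operator is called bounded between two such spaces if the norm inequality holds on $\cS$.

If $\Gamma(w,\zeta)=\Gamma_1(w)\Gamma_2(\zeta)$ with $\Gamma_1,\Gamma_2\in L^1\cap L^\infty$, then
\begin{equation}\label{eq-young}
\|\Gamma*F\|_{p,q}\le C_\Gamma\|F\|_{p_1,q_1},\qquad 1\le p_1\le p\le\infty,\quad 1\le q_1\le q\le\infty.
\end{equation}
To see this, apply the inequalities of Minkowski and Young in the inner variable, and then Young's inequality in the outer one.

\subsection{Review of coherent states}
For $a,b\in\bC^d$ define functions on $\rdd$ and on $\rd$ by
\begin{align*}
g_{a,b}(z)&=(2\pi)^{-d/2}\exp\Big(\tfrac12\bar a(z-b)+\tfrac12b\bar z-\tfrac14\big(|z|^2+|a|^2+|b|^2\big)\Big),\\
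h_a(x)&=\pi^{-d/4}\exp\Big(\bar ax-\tfrac14\bar a\bar a-\tfrac12|x|^2-\tfrac14|a|^2\Big).
\end{align*}
From now on the windows are $g=g_{0,0}$ on $\rdd$ and $h_0$ on $\rd$. Separating the real and imaginary parts of the exponents shows that, up to constants of modulus one, $h_a$ is $\pi(\re a,-\im a)h_0$ and $g_{a,b}$ is $\pi(w,\zeta)g$, where
\begin{equation}\label{eq-coord}
w=a+b,\quad \zeta=\tfrac i2(a-b),\qquad\text{that is,}\qquad a=\tfrac12w-i\zeta,\quad b=\tfrac12w+i\zeta .
\end{equation}
This linear change of variables preserves Lebesgue measure, and $|a|^2+|b|^2=\frac12|w|^2+2|\zeta|^2$. We regard $(a,b)$ and $(w,\zeta)$ as two coordinate systems on the same phase space. In the first one, the symbol of $\cL$ is $L=|a|^2$. The function
\[
Bf(a,b)\coloneqq\lan f,g_{a,b}\ran
\]
differs from $V_gf$ by a unimodular factor independent of $f$, so it may replace $V_gf$ in \eqref{eq-moyal} and in all norms. Mixed norms always refer to the variables $(w,\zeta)$.

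\begin{lemma}\label{lem-cs}
Let $\kappa(a,a')=\exp(\frac12\bar aa'-\frac14|a|^2-\frac14|a'|^2)$, so that $|\kappa(a,a')|=e^{-|a-a'|^2/4}$. Then
\begin{equation}\label{eq-gram}
\lan g_{a,b},g_{a',b'}\ran=\kappa(a,a')\kappa(b',b),\qquad \lan h_a,h_{a'}\ran=\kappa(a,a').
\end{equation}
Moreover, for $\tau\ge0$, with $\rho=e^{-2\tau}$ and $\theta=e^{-\tau d}e^{-(1-\rho^2)|a|^2/4}$,
\begin{equation}\label{eq-evol}
e^{-\tau\cL}g_{a,b}=\theta\,g_{\rho a,b},\qquad e^{-\tau\cH}h_a=\theta\,h_{\rho a}.
\end{equation}
\end{lemma}

\begin{proof}
The identities \eqref{eq-gram} follow from the Gaussian integrals
\[
(2\pi)^{-d}\int_{\bC^d}e^{(uz+v\bar z-|z|^2)/2}\dd z=e^{uv/2},\qquad \pi^{-d/2}\int_{\rd}e^{ux-|x|^2}\dd x=e^{uu/4},
\]
valid for $u,v\in\bC^d$. For \eqref{eq-evol}, write
\[
\cL=d+\sum_j\big(\tfrac12z_j-2\partial_{\bar z_j}\big)\big(\tfrac12\bar z_j+2\partial_{z_j}\big),\qquad \cH=d+\sum_j(x_j-\partial_{x_j})(x_j+\partial_{x_j}),
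\]
where $\partial_{z_j}=\frac12(\partial_{x_j}-i\partial_{y_j})$. The right-hand sides in \eqref{eq-evol} are
\[
\phi=e^{-\tau d-|a|^2/4}e^{\rho\bar a(z-b)/2}g_{0,b},\qquad \psi=e^{-\tau d-|a|^2/4}e^{\rho\bar ax-\rho^2\bar a\bar a/4}h_0 .
\]
We have $(\frac12\bar z_j+2\partial_{z_j})\phi=\rho\bar a_j\phi$ and $(\frac12z_j-2\partial_{\bar z_j})\phi=(z_j-b_j)\phi$. Likewise, $(x_j+\partial_{x_j})\psi=\rho\bar a_j\psi$ and $(x_j-\partial_{x_j})\psi=(2x_j-\rho\bar a_j)\psi$. Hence
\[
\cL\phi=\big(d+\rho\bar a(z-b)\big)\phi=-\partial_\tau\phi,\qquad \cH\psi=\big(d+\rho\bar a(2x-\rho\bar a)\big)\psi=-\partial_\tau\psi .
\]
Thus $\phi$ and $\psi$ are smooth curves in $\cS$ that solve the two heat equations with data $g_{a,b}$ and $h_a$. Uniqueness of solutions in $L^2$ gives \eqref{eq-evol}.
\end{proof}

\section{Transference for a single exponent}\label{sec-transf}

Lemma \ref{lem-cs} says that, for fixed $b$, the family $(g_{a,b})_a$ is a copy of the family $(h_a)_a$. We can therefore work on one slice of phase space at a time. This section is not used in Section \ref{sec-heat}.

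\begin{theorem}\label{thm-transf}
Let $m\in L^\infty(d+2\bN)$, $1\le p\le\infty$ and $s\ge0$. Then
\[
\|m(\cL)\|_{M^p_s\to M^p}\le 2^{s/2}\,\|m(\cH)\|_{M^p_s\to M^p},
\]
and equality holds if $s=0$.
\end{theorem}

\begin{proof}
By \eqref{eq-moyal}, the functions $h_a$ span a dense subspace of $L^2(\rd)$. By \eqref{eq-gram}, for each $b$ there is thus a linear isometry $U_b\colon L^2(\rd)\to L^2(\rdd)$ with $U_bh_a=g_{a,b}$. By \eqref{eq-evol} we have $e^{-\tau\cL}U_b=U_be^{-\tau\cH}$, so $U_b$ takes eigenfunctions of $\cH$ to eigenfunctions of $\cL$ with the same eigenvalue. Therefore $m(\cL)U_b=U_bm(\cH)$. Applying this to $\bar m$ and taking adjoints gives $U_b^*m(\cL)=m(\cH)U_b^*$.

For $f\in\cS(\rdd)$ it follows that
\[
Bf(a,b)=\lan U_b^*f,h_a\ran,\qquad B(m(\cL)f)(a,b)=\lan m(\cH)U_b^*f,h_a\ran .
\]
The first identity shows that $U_b^*f\in\cS(\rd)$, and the two together give
\[
\|B(m(\cL)f)(\cdot,b)\|_{L^p}\le\|m(\cH)\|_{M^p_s\to M^p}\,\|\lan\cdot\ran^sBf(\cdot,b)\|_{L^p}.
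\]
Take the $L^p$ norm in $b$ and use $\lan a\ran\le\sqrt2\,\lan(w,\zeta)\ran$ to obtain the inequality.

Conversely, \eqref{eq-gram} gives $U_b^*U_0=e^{-|b|^2/4}I$, so $B(U_0u)(a,b)=e^{-|b|^2/4}\lan u,h_a\ran$ for $u\in L^2(\rd)$. Hence $U_0$ maps $\cS$ into $\cS$ and multiplies $M^p$ norms by a fixed positive constant. Since $m(\cL)U_0=U_0m(\cH)$, the reverse inequality for $s=0$ follows.
\end{proof}

This already gives the boundedness asserted in \cite[Theorem 3.3]{T}. The form of the constant stated there follows from Schur's test.

\begin{corollary}\label{cor-transf}
Let $s,r\ge0$ and $A_p=\|m(\cH)\|_{M^p_s\to M^p_r}$. If $A_1$ and $A_\infty$ are finite, then $\|m(\cL)\|_{M^p_s\to M^p}\lesssim A_1^{1/p}A_\infty^{1-1/p}$ for $1\le p\le\infty$.
\end{corollary}

\begin{proof}
Put $u_{a'}=\lan a'\ran^{-s}h_{a'}$ and $K(a,a')=|\lan m(\cH)u_{a'},h_a\ran|$. By \eqref{eq-gram},
\[
\lan a\ran^s|\lan u_{a'},h_a\ran|\lesssim\lan a-a'\ran^se^{-|a-a'|^2/4}.
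\]
So the functions $u_{a'}$ are uniformly bounded in $M^1_s$. Likewise, the Schwartz functions $\int\chi(a')u_{a'}\dd{a'}$, with $\chi$ measurable, compactly supported and $|\chi|\le1$, are uniformly bounded in $M^\infty_s$. Testing $m(\cH)$ on these two families and using $r\ge0$ gives $\int K\dd a\lesssim A_1$ and $\int K\dd{a'}\lesssim A_\infty$. By \eqref{eq-moyal},
\[
|\lan m(\cH)u,h_a\ran|\le\int K(a,a')\lan a'\ran^s|\lan u,h_{a'}\ran|\dd{a'},\qquad u\in\cS(\rd).
\]
Schur's test now gives $\|m(\cH)\|_{M^p_s\to M^p}\lesssim A_1^{1/p}A_\infty^{1-1/p}$, and Theorem \ref{thm-transf} applies.
\end{proof}

\section{The heat semigroup and its fractional versions}\label{sec-heat}

Fix $0<\nu\le1$ and $t>0$. There is a probability measure $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{eq-sub}
e^{-t\lambda^\nu}=\int e^{-\tau\lambda}\dd\mu(\tau),\qquad\lambda\ge0 .
\end{equation}
It is the point mass at $t$ if $\nu=1$, and a one-sided stable law otherwise \cite[Section XIII.6]{feller}. Set $c=1/16$ and
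\[
\Gamma(a,b)=e^{-c(|a|^2+|b|^2)},\qquad \omega_t(a)=e^{-t(d+c|a|^2)^\nu}+e^{-td^\nu}e^{-c|a|^2}.
\]
Since $\Gamma=e^{-c|w|^2/2}e^{-2c|\zeta|^2}$, the inequality \eqref{eq-young} applies to $\Gamma$.

\subsection{A pointwise bound}
We first prove \eqref{eq-intro}.

\begin{proposition}\label{prop-point}
The operator $T=e^{-t\cL^\nu}$ is continuous on $\cS(\rdd)$, and so extends by duality to $\cS'(\rdd)$. For every $f\in\cS'(\rdd)$,
\begin{equation}\label{eq-point}
|B(Tf)(a,b)|\le\omega_t(a)\,(\Gamma*|Bf|)(a,b).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-cs}, $|\lan e^{-\tau\cL}g_{a,b},g_{a',b'}\ran|=e^{-\tau d}e^{-(Q+|b-b'|^2)/4}$, where $\rho=e^{-2\tau}$ and
\[
Q=(1-\rho^2)|a|^2+|\rho a-a'|^2=\frac{1+\rho}2|a-a'|^2+\frac{1-\rho}2|a+a'|^2 .
\]
The first expression gives $Q\ge\frac12\min\{\tau,1\}|a|^2$ and the second gives $Q\ge\frac12|a-a'|^2$. Averaging, we get $Q/4\ge c\min\{\tau,1\}|a|^2+c|a-a'|^2$, and hence
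\[
|\lan e^{-\tau\cL}g_{a,b},g_{a',b'}\ran|\le\big(e^{-\tau(d+c|a|^2)}+e^{-\tau d}e^{-c|a|^2}\big)\,\Gamma(a-a',b-b').
\]
By \eqref{eq-sub} and the spectral theorem, $T=\int e^{-\tau\cL}\dd\mu(\tau)$ weakly on $L^2$. Integrating the last inequality against $\mu$ therefore gives
\[
|\lan Tg_{a,b},g_{a',b'}\ran|\le\omega_t(a)\,\Gamma(a-a',b-b').
\]
For $f\in L^2$, we obtain \eqref{eq-point} by applying \eqref{eq-moyal} to $B(Tf)(a,b)=\lan f,Tg_{a,b}\ran$. Since $\omega_t\le2$ and convolution with $\Gamma$ is bounded for each seminorm $\sup\lan\cdot\ran^N|F|$, the operator $T$ is continuous on $\cS$. We extend it to $\cS'$ by $\lan Tf,u\ran=\lan f,Tu\ran$. The same application of \eqref{eq-moyal} then gives \eqref{eq-point} for $f\in\cS'$.
\end{proof}

\subsection{Boundedness on modulation and amalgam spaces}

\begin{theorem}\label{thm-heat}
Let $0<\nu\le1$, $t>0$ and $1\le p_1,p_2,q_1,q_2\le\infty$, and put $1/\tilde p=\max\{1/p_2-1/p_1,0\}$. If $q_1\le q_2$, then for every $f\in\X1(\rdd)$
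\[
\|e^{-t\cL^\nu}f\|_{\X2}\le C_\nu(t)\|f\|_{\X1},\qquad
C_\nu(t)=\begin{cases}Ce^{-td^\nu}&(t\ge1),\\ Ct^{-d/(\nu\tilde p)}&(0<t\le1),\end{cases}
\]
with $C$ independent of $f$ and $t$. If $q_1>q_2$, the inequality fails with any constant, even for $f\in\cS(\rdd)$.
\end{theorem}

\begin{proof}
\textbf{Sufficiency.} Let $p=\max\{p_1,p_2\}$, so that $1/p_2=1/\tilde p+1/p$. When the outer variable is fixed, $a=\frac12w-i\zeta$ is an affine function of the inner variable, with Jacobian $4^{-d}$ or $1$. The inner $L^{\tilde p}$ norm of $\omega_t(a)$ is thus at most $4^d\|\omega_t\|_{L^{\tilde p}(\bC^d)}$. By \eqref{eq-point}, H\"older's inequality in the inner variable, and \eqref{eq-young},
\[
\|e^{-t\cL^\nu}f\|_{\X2}\le4^d\|\omega_t\|_{L^{\tilde p}}\big\|\Gamma*|Bf|\big\|_{p,q_2}\lesssim\|\omega_t\|_{L^{\tilde p}}\|f\|_{\X1}.
\]
For $t\le1$ we have $\omega_t(a)\le e^{-t(c|a|^2)^\nu}+e^{-c|a|^2}$. Rescaling the first term by $t^{1/(2\nu)}$ in $\bC^d=\rdd$ gives $\|\omega_t\|_{L^{\tilde p}}\lesssim t^{-d/(\nu\tilde p)}$. For $t\ge1$ we have $\omega_t\le e^{-(t-1)d^\nu}\omega_1$, so $\|\omega_t\|_{L^{\tilde p}}\lesssim e^{-td^\nu}$.

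\smallskip
\noindent\textbf{Necessity.} Fix $N\ge1$ and let $f_\beta=\sum_{j=1}^Ng_{0,j\beta}\in\cS(\rdd)$ for $\beta\in\bC^d$. By \eqref{eq-evol}, $f_\beta$ is an eigenfunction of $\cL$ with eigenvalue $d$, so $e^{-t\cL^\nu}f_\beta=e^{-td^\nu}f_\beta$. By \eqref{eq-gram} and \eqref{eq-coord}, $|Bg_{0,j\beta}|$ is the Gaussian $G=|Bg|$ translated to the point $(w,\zeta)=(j\beta,-\frac i2j\beta)$.

Let $G_R$ be $G$ times the indicator function of the ball $|(w,\zeta)|\le R$. If $|\beta|>4R$, the $N$ translated balls have disjoint projections onto the outer variable, whether this is $w$ or $\zeta$. Cutting each $Bg_{0,j\beta}$ off to its ball and using the triangle inequality, we get
\[
\Big|\,\|f_\beta\|_{X^{p,q}}-N^{1/q}\|G_R\|_{p,q}\Big|\le N\|G-G_R\|_{p,q}.
\]
The right-hand side tends to $0$ as $R\to\infty$, for all $1\le p,q\le\infty$. Hence $\|f_\beta\|_{X^{p,q}}\to N^{1/q}\|G\|_{p,q}$ as $|\beta|\to\infty$. If the inequality of the theorem holds on $\cS$ with a constant $A$, it follows that
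\[
e^{-td^\nu}N^{1/q_2}\|G\|_{p_2,q_2}\le A\,N^{1/q_1}\|G\|_{p_1,q_1}\qquad\text{for all }N.
\]
This forces $q_1\le q_2$.
\end{proof}

\begin{remark}
Both rates are optimal. Testing on $g$ shows that the operator norm is $\gtrsim e^{-td^\nu}$, as noted in \cite{T}. This settles the cases $t\ge1$ and $p_1\le p_2$.

If $t\le1$ and $p_2<p_1$, put $R=t^{-1/(2\nu)}$. Let $f$ be the $L^2$ normalization of $e^{-|z|^2/R^2}$ if $X=M$, and of $e^{-R^2|z|^2}$ if $X=W$. Then $\lan\cL f,f\ran=\|\nabla f\|_{L^2}^2+\frac14\|zf\|_{L^2}^2\lesssim R^2$. Since $\lambda\mapsto e^{-t\lambda^\nu}$ is convex and decreasing, Jensen's inequality gives $\lan e^{-t\cL^\nu}f,f\ran\gtrsim1$. Moreover, $|V_gf|$ is a Gaussian of height $\asymp R^{-d}$, with width $\asymp R$ in the inner variable and $\asymp1$ in the outer one. Thus $\|f\|_{X^{p,q}}\asymp R^{2d/p-d}$. By \eqref{eq-moyal} and H\"older's inequality, with primes denoting conjugate exponents,
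\[
1\lesssim\|e^{-t\cL^\nu}f\|_{\X2}\|f\|_{X^{p_2',q_2'}}\lesssim\|e^{-t\cL^\nu}\|_{\X1\to\X2}\,R^{-2d/\tilde p}.
\]
So the operator norm is $\gtrsim t^{-d/(\nu\tilde p)}$.
\end{remark}

\end{document}
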